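# Hermitian Metrics with Small Torsion and Fujiki's Class $\mathcal C$

Claude

*Autonomous unpublished manuscript*

We determine which compact complex manifolds carry Hermitian metrics that come arbitrarily close to being Kähler without collapsing and without their volume tending to infinity. The answer characterizes Fujiki's class $\mathcal C$ by smooth metrics.

*Main Theorem.* Let $X$ be a connected compact complex manifold of dimension $n\ge 2$ with a Hermitian metric $\omega$. The following are equivalent.

(a) $X$ belongs to $\mathcal C$, that is, $X$ is bimeromorphic to a compact Kähler manifold.

(b) There are Hermitian metrics $g_j\ge\omega$ with $\sup_j\int_Xg_j^n<\infty$ and
$$\sup_X\big(|\partial g_j|_{g_j}+|\partial\bar\partial g_j|_{g_j}\big)\to0.$$

(c) There are Hermitian metrics $g_j\ge\omega$ with $\sup_j\int_Xg_j^n<\infty$ and
$$\int_X|\partial g_j|_{g_j}\,g_j^n\to0.$$

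Moreover, the weak limits of sequences as in (b) are exactly the closed real $(1,1)$-currents $T\ge\omega$.

*Notations and Conventions.* A Hermitian metric is identified with its smooth positive $(1,1)$-form. Pointwise norms are normalized so that $|dz_k|_G=1$ when $G=i\sum dz_k\wedge d\bar z_k$. Up to a numerical factor, $|\partial g|_g$ is the norm of the torsion of the Chern connection of $g$.

For a smooth real function $v$ we write $\omega_v=\omega+i\partial\bar\partial v$. For a smooth real $(1,1)$-form $\beta$ and a Hermitian metric $G$ we put
$$\tau(\beta,G)=|\partial\beta|_G+|\partial\bar\partial\beta|_G .$$

We use three pointwise facts. If $G'\ge cG$ with $0<c\le1$, then
$$\tau(\beta,G')\le c^{-2}\,\tau(\beta,G).\tag{1}$$
For a real $(1,1)$-form $\gamma$ and a $(1,0)$-form $\xi$,
$$-aG\le\gamma\le aG\ \Rightarrow\ |\gamma|_G\le a\sqrt n,\qquad i\xi\wedge\bar\xi\le aG\ \Rightarrow\ |\xi|_G\le\sqrt a.\tag{2}$$
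If $0\le\chi\le1$ and $|\partial\chi|_G+|\partial\bar\partial\chi|_G\le\delta\le1$, then Leibniz's rule gives
$$\tau(\chi\beta,G)\le c_n\big(\tau(\beta,G)+\delta|\beta|_G\big),\tag{3}$$
where $c_n$ depends only on $n$.

Compactness of the unit sphere bundle gives the following.

(L) Let $P$ and $N$ be continuous Hermitian forms on a vector bundle over a compact space. If $N\ge0$ and $P$ is positive definite on the kernel of $N$ at every point, then $P+MN>0$ for all large $M$.

To a compact submanifold $B\subsetneq X$ we attach the smooth function
$$\rho=\sum_a\theta_a\sum_k|f_{a,k}|^2 .$$
Here $\{\theta_a\}$ is a finite partition of unity, and the holomorphic functions $f_{a,k}$ generate the ideal of $B$ near the support of $\theta_a$. The zero set of $\rho$ is $B$. At points of $B$ the form $i\partial\bar\partial\rho$ is semipositive with kernel $TB$.

*Earlier Work and Outline of the Proof.* Hironaka [H62] showed that a manifold in $\mathcal C$ need not be Kähler. The existing characterizations of $\mathcal C$ use singular objects. Demailly and Păun [DP04] proved that $X\in\mathcal C$ if and only if $X$ carries a closed current $T\ge\omega$, following the analogous theorem of Ji and Shiffman [JS93] for Moishezon manifolds. Boucksom, Guedj and Lu [BGL24, Cor. 3.23] gave a criterion in terms of Monge–Ampère masses of currents.

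For smooth metrics, Alessandrini and Bassanelli [AB95] showed that every manifold in $\mathcal C$ has a metric with $d(g^{n-1})=0$. Many other manifolds do as well. In the opposite direction, Chiose [Ch14] showed that a non-Kähler manifold in $\mathcal C$ has no metric with $\partial\bar\partial g=0$. On such a manifold neither of the two quantities in (b) can vanish identically. The Main Theorem says that both can be made uniformly small at bounded volume, and that this detects $\mathcal C$. We have not found the question posed in print in this form.

The last assertion of the Main Theorem complements Demailly's regularization [D92]. Smoothing a current through closed forms costs positivity where the Lelong numbers are positive. Here the lower bound is kept exactly, and the cost is a torsion that tends to zero uniformly.

Neither side condition can be dropped. Without the volume bound, $g_j=j\omega$ works on every $X$. Without the lower bound, consider the Iwasawa manifold, whose holomorphic coframe satisfies $d\varphi_1=d\varphi_2=0$ and $d\varphi_3=-\varphi_1\wedge\varphi_2$. It is not in $\mathcal C$, since it has a holomorphic form that is not closed. Yet the metric
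$$g=i(\varphi_1\wedge\bar\varphi_1+\varphi_2\wedge\bar\varphi_2+\delta\,\varphi_3\wedge\bar\varphi_3)$$
has $\tau(g,g)=\sqrt\delta+\delta$.

Gauduchon [G84] and Zhang and Zheng [ZZ22] studied $L^2$ norms of the torsion at unit volume as variational functionals. Proposition 5 shows that the infimum of the full torsion functional is zero on every compact complex manifold, so this infimum cannot replace (c).

The Main Theorem has a consequence for a single metric. Given $X$, $\omega$ and $V$, there is an $\epsilon>0$ such that one metric $g\ge\omega$ with $\int g^n\le V$ and $\int|\partial g|_g\,g^n<\epsilon$ forces $X\in\mathcal C$. This $\epsilon$ cannot be chosen uniformly in families. Indeed, Campana [Ca91] and LeBrun and Poon [LP92] found manifolds in $\mathcal C$ with arbitrarily small deformations outside $\mathcal C$, and each metric $2g_j$ from (b) extends to the nearby fibres.

The theorem gives no control of curvature or diameter. We do not know whether these metrics can stand in for Kähler metrics in extension problems. In particular, we do not settle Kollár's question [K21] on the plurigenera of deformations of Moishezon manifolds.

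The implication from (c) to (a) is a short compactness argument. The main work is to construct the metrics, and we do so by showing that a suitable property survives blowing down a smooth centre $B$. On the blow-up there is a nearly closed positive form, and by induction on the dimension there is another near $B$. The two cannot in general be joined by closed positive forms. We join them by a cut-off that varies over an interval of length $L$ in the variable $\log\rho$. A convex function of $\log\rho$ stretches the metric across this interval at a cost that stays bounded as $L\to\infty$. In the stretched metric the derivatives of the cut-off are $O(L^{-1/2})$.

Several ingredients are classical. These are logarithmic cut-offs, Blanchard's metric on a blow-up [Bl56], and the extension of a potential from a submanifold by adding a large multiple of the squared distance, as in [DP04].

*Lemma 1.* Every sequence as in (c) has a weakly convergent subsequence, and every weak limit $T$ is closed and satisfies $T\ge\omega$.

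*Proof.* At a given point let $\lambda_1,\dots,\lambda_n\ge1$ be the eigenvalues of $g_j$ with respect to $\omega$, and let $\Lambda$ be their product. Since $\sum\lambda_k\le n\Lambda$, we have
$$\int_Xg_j\wedge\omega^{n-1}\le\int_Xg_j^n .$$
The masses are therefore bounded, and a subsequence converges weakly. Any limit satisfies $T\ge\omega$.

Choose a coframe that diagonalizes both metrics. For $a\ne b$, the norm of $dz_a\wedge dz_b\wedge d\bar z_c$ with respect to $\omega$ is $(\lambda_a\lambda_b\lambda_c)^{1/2}$ times its norm with respect to $g_j$. Both $\lambda_a\lambda_b$ and $\lambda_c$ are at most $\Lambda$. Hence
$$\int_X|\partial g_j|_\omega\,\omega^n\le\int_X|\partial g_j|_{g_j}\,g_j^n\to0 .$$
Thus $\partial T=0$, and $dT=0$ because $T$ is real. Q.E.D.

We now name the property used in the induction. A compact Hermitian manifold $(Y,\omega)$ has *property* (P) if there is a constant $C$ such that, for every $\epsilon>0$, there are a smooth real $(1,1)$-form $\beta$ and a smooth real function $v$ on $Y$ with
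$$\omega\le\beta\le C\omega_v,\qquad\tau(\beta,\omega_v)\le\epsilon.\tag{4}$$
The essential point is that $C$ does not depend on $\epsilon$.

The property is independent of $\omega$. Suppose $a\omega\le\omega'\le b\omega$ with $0<a\le1$. Then $\omega'_{av}\ge a\omega_v$, so by (1) the pair $(b\beta,av)$ satisfies (4) for $\omega'$, with constants $bC/a$ and $ba^{-2}\epsilon$. A compact Kähler manifold has (P), since we may take $\omega$ Kähler, $\beta=\omega$ and $v=0$. A point has (P) trivially.

*Lemma 2.* Let $B\subsetneq X$ be a connected compact submanifold with property (P). Then there is a constant $C$ such that, for every $\epsilon>0$, there are a neighbourhood $U$ of $B$, a smooth real $(1,1)$-form $\gamma$ on $U$ and a smooth real function $w$ on $U$ with
$$\omega\le\gamma\le C\omega_w,\qquad\tau(\gamma,\omega_w)\le\epsilon\quad\text{on }U.$$

*Proof.* Let $\iota:B\to X$ be the inclusion. Take $(\beta,v)$ satisfying (4) on $(B,\iota^*\omega)$ with constants $C_B$ and $\epsilon/3$, and put $H=(\iota^*\omega)_v$.

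Split $TX|_B=TB\oplus TB^\perp$ with respect to $\omega$. Let $\gamma$ be a smooth real $(1,1)$-form near $B$ whose value along $B$ is $2\beta\oplus2\omega$. Then $\iota^*\gamma=2\beta$, and $\gamma>\omega$ along $B$.

Extend $v$ to a smooth real function $w_0$ near $B$, and put
$$G_M=\omega+i\partial\bar\partial(w_0+M\rho).$$
Then $\iota^*G_M=H$ for every $M$. The form $3C_BG_0-\gamma$ restricts on $TB$ to $3C_BH-2\beta>0$. By (L), we have $\gamma<3C_BG_M$ along $B$ for large $M$. In particular $G_M>0$ there.

In the splitting of $TX|_B$, the matrix of $G_M$ has the form
$$\begin{pmatrix}H&Q\\ Q^*&R+MN\end{pmatrix}$$
with $N>0$ and with $Q,R,N$ independent of $M$. As $M\to\infty$, its inverse converges uniformly on $B$ to the block diagonal matrix with entries $H^{-1}$ and $0$. Hence $|\eta|_{G_M}\to|\iota^*\eta|_H$ uniformly on $B$ for every fixed smooth form $\eta$. Since $\iota^*$ commutes with $\partial$ and $\bar\partial$,
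$$\tau(\gamma,G_M)\to\tau(2\beta,H)\le\tfrac23\epsilon\quad\text{uniformly on }B.$$

Fix $M$ so large that $\omega<\gamma<3C_BG_M$ and $\tau(\gamma,G_M)<\epsilon$ along $B$. These strict inequalities persist on a neighbourhood $U$ of $B$. Take $w=w_0+M\rho$ and $C=3C_B$. Q.E.D.

*Lemma 3.* Let $\sigma:\tilde X\to X$ be the blow-up of a connected compact submanifold $B$ of codimension at least $2$. If $\tilde X$ and $B$ have property (P), then so does $X$.

*Proof.* Let $E$ be the exceptional divisor, identify $X-B$ with $\tilde X-E$, and put
$$s=\log\rho,\qquad \nu=i\partial s\wedge\bar\partial s .$$
Locally on $\tilde X$ we have $\sigma^*\rho=|e|^2h$, where $e$ defines $E$ and $h$ is smooth and positive. So $i\partial\bar\partial s$ extends from $\tilde X-E$ to a smooth form on $\tilde X$. Its restriction to each fibre of $E\to B$ is a Fubini–Study form, and the tangent spaces of these fibres are the kernels of $\sigma^*\omega$. By (L), after multiplying $\omega$ by a large constant, we may assume that
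$$\tilde\omega=\omega+i\partial\bar\partial s$$
is a Hermitian metric on $\tilde X$. Choose $C_0\ge1$ with $\omega\le C_0\tilde\omega$.

By the hypothesis and Lemma 2, there is a constant $C\ge1$ with the following property. For every $\epsilon>0$ there are data $(\tilde\beta,\tilde v)$ on $\tilde X$ and $(\gamma,w)$ on a neighbourhood $U$ of $B$ such that
$$\tilde\omega\le\tilde\beta\le C\tilde\omega_{\tilde v},\qquad\tau(\tilde\beta,\tilde\omega_{\tilde v})\le\epsilon,$$
$$\omega\le\gamma\le C\omega_w,\qquad\tau(\gamma,\omega_w)\le\epsilon .$$
Fix $\epsilon$ and these data.

Choose, once and for all, a smooth convex function $f$ on $\mathbf R$ with $0\le f'\le\frac12$ such that
$$f=0\ \text{ on }(-\infty,-8],\qquad f'\ge\tfrac14\ \text{ on }[-7,\infty),\qquad f''>0\ \text{ on }[-7,-2].$$
Choose also smooth functions $\chi_1,\chi,\chi_2:\mathbf R\to[0,1]$ as follows.

- $\chi_1=0$ on $(-\infty,-7]$ and $\chi_1=1$ on $[-6,\infty)$.
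- $\chi=0$ on $(-\infty,-5]$ and $\chi=1$ on $[-4,\infty)$.
- $\chi_2=1$ on $(-\infty,-3]$ and $\chi_2=0$ on $[-2,\infty)$.

Let $L$ be so large that $\{\rho\le e^{-L}\}$ lies in a fixed compact neighbourhood of $B$ in $U$. All four functions and their derivatives will be evaluated at $x=s/L$. Define
$$v=Lf+\tfrac18(\chi_1\tilde v+\chi_2w),\qquad\beta=C_0\chi\tilde\beta+(1-\chi)\gamma .$$
Near $B$ we have $v=w/8$ and $\beta=\gamma$, so both are smooth on $X$. Also $\beta\ge\omega$, because $C_0\tilde\beta\ge\omega$ and $\gamma\ge\omega$.

We first bound $\omega_v$ from below. On $X-B$,
$$\omega+i\partial\bar\partial(Lf)=(1-f')\omega+f'\tilde\omega+\frac{f''}L\nu .\tag{5}$$
Put $u_1=\tilde v$ and $u_2=w$. Then $i\partial\bar\partial(\chi_ku_k)=\chi_k\,i\partial\bar\partial u_k+R_k$, where
$$R_k=\frac{\chi_k'}L\big(u_k\,i\partial\bar\partial s+i\partial s\wedge\bar\partial u_k+i\partial u_k\wedge\bar\partial s\big)+\frac{\chi_k''}{L^2}\,u_k\,\nu .$$
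The forms $R_k$ are supported in $\{-7\le x\le-2\}$. There $u_k$ is bounded, and $\partial u_k$ and $i\partial\bar\partial s$ are bounded with respect to $\tilde\omega$, independently of $L$. The Cauchy–Schwarz inequality gives
$$\pm\frac1L\big(i\partial s\wedge\bar\partial u_k+i\partial u_k\wedge\bar\partial s\big)\le L^{-3/2}\nu+L^{-1/2}\,i\partial u_k\wedge\bar\partial u_k .$$
Hence
$$R_1+R_2\ge-K\big(L^{-1/2}\tilde\omega+L^{-3/2}\nu\big),$$
where $K$ depends on $\tilde v$ and $w$ but not on $L$. Since $f''$ has a positive minimum on $[-7,-2]$, for large $L$ we get
$$\tfrac18(R_1+R_2)\ge-\tfrac18\tilde\omega-\frac{f''}{2L}\nu\quad\text{on }\{-7\le x\le-2\}.$$

In (5) we have $1-f'\ge\frac38+\frac18\chi_2$ everywhere, and $f'\ge\frac18+\frac18\chi_1$ where $x\ge-7$. Where $x\le-7$, both $\chi_1$ and the $R_k$ vanish. Adding up, for large $L$,
$$\omega_v\ \ge\ \tfrac38\,\omega+\tfrac18\chi_1\,\tilde\omega_{\tilde v}+\tfrac18\chi_2\,\omega_w+\frac{f''}{2L}\,\nu .\tag{6}$$

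On the support of $\chi$ we have $\chi_1=1$, and on the support of $1-\chi$ we have $\chi_2=1$. Therefore (6) and (1) give
$$\tilde\omega\le\tilde\beta\le8C\omega_v,\qquad\tau(\tilde\beta,\omega_v)\le64\epsilon\qquad\text{on }\operatorname{supp}\chi,$$
$$\omega\le\gamma\le8C\omega_v,\qquad\tau(\gamma,\omega_v)\le64\epsilon\qquad\text{on }\operatorname{supp}(1-\chi).$$
In particular $\beta\le8CC_0\,\omega_v$ on $X$.

It remains to estimate the derivatives of the cut-off, which are
$$\partial\chi=\frac{\chi'}L\partial s,\qquad i\partial\bar\partial\chi=\frac{\chi'}L(\tilde\omega-\omega)+\frac{\chi''}{L^2}\nu .$$
They are supported in $\{-5\le x\le-4\}$. On this set both $\omega$ and $\tilde\omega$ are at most $8C\omega_v$, and $\nu\le(2L/f'')\,\omega_v$ by (6). So (2) gives
$$|\partial\chi|_{\omega_v}+|\partial\bar\partial\chi|_{\omega_v}\le C'L^{-1/2}.$$
Applying (3) to the two summands of $\beta$, we obtain
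$$\tau(\beta,\omega_v)\le C''\big(\epsilon+L^{-1/2}\big).$$
The constants $8CC_0$, $C'$ and $C''$ are independent of $\epsilon$ and $L$. Choosing first $\epsilon$ small and then $L$ large proves (P) for $X$. Q.E.D.

*Proposition 4.* Let $X\in\mathcal C$. Then $X$ has property (P). Furthermore, there is a constant $V$ such that $\int_X\omega_u^n\le V$ for every smooth real function $u$ with $\omega_u\ge0$.

*Proof.* We use two known results.

(i) A compact complex manifold in $\mathcal C$ becomes Kähler after a finite sequence of blow-ups with smooth centres. This is shown in the proof of [DP04, Th. 3.4], by means of Hironaka's resolution of singularities.

(ii) A compact submanifold of a manifold in $\mathcal C$ is in $\mathcal C$. This is due to Fujiki [F78]. The agreement of his definition of $\mathcal C$ with the one used here is due to Varouchas [V89].

We prove (P) by induction on the dimension. Manifolds of dimension at most $1$ are Kähler and so have (P). In general, let
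$$X_r\to X_{r-1}\to\dots\to X_0=X$$
be as in (i). We may take each centre $B_k\subset X_k$ to be connected and of codimension at least $2$. Each $X_k$ is in $\mathcal C$, so each $B_k$ is in $\mathcal C$ by (ii) and has (P) by the induction hypothesis. The Kähler manifold $X_r$ has (P). Lemma 3 now gives (P) for $X_{r-1},\dots,X_0$ in turn.

The volume bound is well known; compare [Bo02]. Let $\mu:X_r\to X$ be the composite map, and let $\alpha\ge\mu^*\omega$ be a Kähler form on $X_r$. If $\omega_u\ge0$, then
$$0\le\mu^*\omega_u\le\alpha+i\partial\bar\partial\mu^*u .$$
By Stokes' theorem, $\int_X\omega_u^n\le\int_{X_r}\alpha^n$. Q.E.D.

The next statement is not needed for the Main Theorem. It shows that the integral condition says nothing about $X$ once the lower bound $g\ge\omega$ is replaced by a normalization of the volume.

*Proposition 5.* On every compact complex manifold of dimension $n\ge2$, the infimum of $\int_X|\partial g|_g^2\,g^n$ over Hermitian metrics with $\int_Xg^n=1$ is zero. In particular, it is attained only by Kähler metrics.

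*Proof.* Replacing $g$ by $\lambda g$ multiplies the integral by $\lambda^{n-1}$ and the volume by $\lambda^n$. It therefore suffices to make the integral arbitrarily small while keeping the volume bounded below.

On a coordinate ball $\{|z|<1\}$ put $s=\log|z|^2$ and $x=s/L$. Fix a smooth convex function $f$ with $f=0$ on $(-\infty,-3]$ and $f',f''>0$ on $[-2,-1]$. The form
$$\kappa=i\partial\bar\partial\big(Lf(x)\big)=f'\,i\partial\bar\partial s+\frac{f''}L\,i\partial s\wedge\bar\partial s$$
is smooth, closed and semipositive on the ball. It is positive on the shell $S=\{-2\le x\le-1\}$. By Stokes' theorem,
$$\int_{\{x\le a\}}\kappa^n=(2\pi)^nf'(a)^n\qquad(a<0),$$
which is independent of $L$.

Let $\chi=\chi(x)$ be a cut-off with values in $[0,1]$, equal to $1$ for $x\le-2$ and to $0$ for $x\ge-1$. For $0<\delta\le1$ put
$$g=\delta\omega+\chi^2\kappa,\qquad\text{so that}\qquad\partial g=\delta\,\partial\omega+2\chi\,\partial\chi\wedge\kappa .$$
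The volume of $g$ is at least $(2\pi)^nf'(-2)^n$. We fix $L$ and let $\delta\to0$.

The eigenvalues of $g$ with respect to $\omega$ lie in $[\delta,K]$, with $K$ independent of $\delta$. Diagonalizing as in Lemma 1 gives
$$|\delta\,\partial\omega|_g^2\,g^n\le\delta K^{n-2}|\partial\omega|_\omega^2\,\omega^n .$$
So the first term of $\partial g$ contributes nothing in the limit.

The second term is supported in $S$. There $|\partial\chi|_\kappa^2\le C/L$ by (2), with $C$ independent of $L$. After enlarging $K\geq 1$ we also have $(\chi^2+\delta/K)\kappa\le g\le(\chi^2+K\delta)\kappa$ on $S$. Hence
$$|\chi\,\partial\chi\wedge\kappa|_g^2\,g^n\le\frac{C'}L\cdot\frac{\chi^2(\chi^2+K\delta)^n}{(\chi^2+\delta/K)^3}\,\kappa^n ,$$
with $C'$ independent of $L$ and $\delta$. Since $n\ge2$, the second fraction is bounded uniformly in $\delta$, and its pointwise limit is at most $1$. By dominated convergence,
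$$\limsup_{\delta\to0}\int_X|\partial g|_g^2\,g^n\le \frac{C''}{L},$$
with $C''$ independent of $L$. Now let $L\to\infty$. Q.E.D.

*Completion of the Proof of the Main Theorem.* Clearly (b) implies (c). If (c) holds, Lemma 1 gives a closed current $T\ge\omega$. A compact complex manifold with such a current is in $\mathcal C$ [DP04, Th. 3.4], so (a) follows. Lemma 1 also shows that every weak limit of a sequence as in (b) is closed and dominates $\omega$.

If (a) holds, the current $\mu_*\alpha$, with $\mu$ and $\alpha$ as in the proof of Proposition 4, is closed and dominates $\omega$. It therefore remains only to show that every closed real $(1,1)$-current $T\ge\omega$ is the weak limit of a sequence as in (b).

Let such a $T$ be given. Then $X\in\mathcal C$, so Proposition 4 applies. Let $C$ be the constant in (P) for $(X,\omega)$. Write $T=\theta+i\partial\bar\partial\psi$ with $\theta$ smooth and closed, and choose $A\ge1$ with $-A\omega\le\theta\le A\omega$.

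Demailly's regularization theorem ([D92]; see also [DP04, Th. 3.2]) provides functions $\psi_k\to\psi$ in $L^1$ with the following properties. Each $\psi_k$ is smooth outside a proper analytic subset $Z_k$, tends to $-\infty$ along $Z_k$, and satisfies
$$T_k:=\theta+i\partial\bar\partial\psi_k\ge\left(1-\tfrac1k\right)\omega .$$

Fix $k\ge3$ and put $\eta=1/(k(A+3))$. Choose a smooth convex function $F$ such that

- $F$ is constant on $(-\infty,-4]$ and $F(x)=x$ for $x\ge-1$;
- $F'\ge1-\eta$ on $[-3,\infty)$ and $F''>0$ on $[-3,-2]$.

Choose a cut-off $\chi:\mathbf R\to[0,1]$ with $\chi=1$ on $(-\infty,-3]$ and $\chi=0$ on $[-2,\infty)$. These functions will be evaluated at $x=\psi_k/L$. Take $(\beta,v)$ as in (4), with $\epsilon$ to be chosen, and define
$$g=\theta+i\partial\bar\partial(LF+\eta v)+(A+1)\chi\beta .\tag{7}$$
This form is smooth on $X$, since $F$ and $\chi$ are constant near $Z_k$. Off $Z_k$ it equals
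$$g=F'T_k+(1-F')\theta+(A+1)\chi\beta-\eta\omega+\eta\omega_v+\frac{F''}L\,i\partial\psi_k\wedge\bar\partial\psi_k .$$

Where $x\le-3$, the first four terms add up to at least $(1-\eta)\omega$. Where $x\ge-3$, they add up to at least
$$(1-\eta)T_k-(A+1)\eta\,\omega\ \ge\ \eta T_k+\Big(1-\frac1k-(A+3)\eta\Big)\omega\ =\ \eta T_k+\Big(1-\frac2k\Big)\omega .$$
Consequently
$$g\ge\Big(1-\frac2k\Big)\omega+\eta\,\omega_v\quad\text{on }X,\tag{8}$$
$$g\ge\eta T_k+\frac{F''}L\,i\partial\psi_k\wedge\bar\partial\psi_k\quad\text{on }\{-3\le x\le-2\}.\tag{9}$$

To bound the volume, use $\chi\beta\le C\omega_v$ in (7). This gives $g\le C_1\omega_u$ for some smooth function $u$, where $C_1=A+(A+1)C$. By Proposition 4,
$$\int_Xg^n\le C_1^nV,\tag{10}$$
and this bound is independent of $k$, $\epsilon$ and $L$.

To bound the torsion, note that the only term in (7) that is not closed is $(A+1)\chi\beta$. By (8), (1), (2) and (4),
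$$\tau(\beta,g)\le\eta^{-2}\epsilon,\qquad|\beta|_g\le C\sqrt n/\eta .$$
The derivatives of the cut-off are
$$\partial\chi=\frac{\chi'}L\partial\psi_k,\qquad i\partial\bar\partial\chi=\frac{\chi'}L(T_k-\theta)+\frac{\chi''}{L^2}\,i\partial\psi_k\wedge\bar\partial\psi_k .$$
They are supported in $\{-3\le x\le-2\}$. By (8), (9) and (2), their norms with respect to $g$ are $O(L^{-1/2})$, with a constant that depends on $k$ but not on $\epsilon$. So (3) gives, for large $L$,
$$\tau(g,g)\le C_k\big(\epsilon+L^{-1/2}\big),$$
with $C_k$ independent of $\epsilon$ and $L$.

Choose $\epsilon=1/(2kC_k)$, which fixes $\beta$ and $v$, and normalize $\sup_Xv=0$. As $L\to\infty$, dominated convergence gives $LF(\psi_k/L)\to\psi_k$ and $\chi(\psi_k/L)\beta\to0$ in $L^1$. Choose $L$ so large that both errors have $L^1$ norm at most $1/k$ and that $\tau(g,g)\le1/k$. Call the resulting metric $g^{(k)}$.

The functions $v$ with $\omega_v\ge0$ and $\sup_Xv=0$ form a bounded subset of $L^1(X)$. Hence $\eta v\to0$ in $L^1$ as $k\to\infty$. By (7), $g^{(k)}$ converges weakly to $\theta+i\partial\bar\partial\psi=T$.

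Finally put $g_k=(1-2/k)^{-1}g^{(k)}$. Then $g_k\ge\omega$ by (8), the volumes are bounded by (10), $\sup_X\tau(g_k,g_k)\to0$, and $g_k\to T$ weakly. Q.E.D.
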